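\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fg}{\mathfrak{g}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{The Lipschitz dimension of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
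G.~C.~David proved that non-abelian Carnot groups have infinite Lipschitz dimension. We compute the Lipschitz dimension of every connected, locally compact, isometrically homogeneous metric space that is geodesic or self-similar. It is always either the topological dimension or infinity, and a condition on a Lie algebra decides which. For finite-dimensional geodesic spaces, Carnot groups are the only obstruction. In particular, symmetric spaces of non-compact type, of any rank, have Lipschitz dimension equal to their dimension. We also show that the Lipschitz dimension of a union of two spaces is the maximum of their Lipschitz dimensions, which answers a question of David.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{David}, David computed the Lipschitz dimension of Cheeger and Kleiner for several families of spaces, and found that it is infinite for non-abelian Carnot groups. This paper extends that theorem to a classification. We first recall the definition and the earlier results, and then state our own.

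\subsection{Lipschitz dimension}
An \emph{$r$-path} in a metric space is a finite sequence in which consecutive points are at distance at most $r$.

\begin{definition}[\cite{CK,David}]\label{def:LL}
A Lipschitz map $f\colon X\to Y$ is \emph{Lipschitz light} if, for some $C$ and all $r>0$, every $r$-path $P$ with $\diam f(P)\le r$ satisfies $\diam P\le Cr$. The \emph{Lipschitz dimension} $\dim_L X$ is the least $n$ for which there is a Lipschitz light map $X\to\RR^n$, or $\infty$ if there is none.
\end{definition}

The Lipschitz dimension is a bi-Lipschitz invariant and does not increase on passing to subsets. It is at least the Nagata dimension $\dim_N X$ and, for $\sigma$-compact $X$, at least the topological dimension $\dim_T X$ \cite[Corollary 6.2 and Remark 1.5]{David}. Our numbering for \cite{David} follows its 2019 arXiv version.

\subsection{Earlier results on homogeneous spaces}
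We call a metric space \emph{homogeneous} if its isometry group is transitive. We call it \emph{self-similar} if some bijection of the space multiplies all distances by a constant $\lambda>1$. By a theorem of Le Donne \cite{LD}, Carnot groups are exactly the locally compact homogeneous spaces that are both geodesic and self-similar. For these the Lipschitz dimension is known.

\begin{theorem}[David {\cite[Theorem 5.8]{David}}]\label{thm:David}
Every non-abelian Carnot group has infinite Lipschitz dimension.
\end{theorem}

In the other direction, David showed that products of $n$ non-trivial trees, Euclidean buildings of rank $n$ and snowflakes of $\RR^n$ have Lipschitz dimension $n$. He later proved that snowflakes of a space of Nagata dimension $n$ have Lipschitz dimension $n$ \cite{David2}. For negatively curved spaces, upper bounds at large scales follow from embeddings into products of trees \cite{BS}. We know of no earlier upper bound for $\mathrm{SL}_3(\RR)/\mathrm{SO}(3)$, or for solvable Lie groups in general.

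\subsection{Results of this paper}
We drop either one of the hypotheses ``geodesic'' and ``self-similar'', and determine the Lipschitz dimension in both of the resulting classes.

A locally compact homogeneous geodesic space is proper, so its Lipschitz dimension is infinite if its topological dimension is. Otherwise it is a homogeneous sub-Finsler manifold, and it is quasi-isometric to a triangulable Lie group. These facts are recalled in subsection \ref{subsec:Lie}.

\begin{theorem}\label{thm:geodesic}
Let $X$ be a locally compact, homogeneous, geodesic metric space with $\dim_T X=n<\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\dim_L X<\infty$.
\item $\dim_L X=n$.
\item No tangent and no asymptotic cone of $X$ contains a bi-Lipschitz copy of a non-abelian Carnot group.
\item $X$ is Finsler, and the Lie algebra $\fs$ of some (equivalently, every) triangulable group quasi-isometric to $X$ satisfies
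\begin{equation}\label{eq:condition}
[\fs,\fs]=[\fs,[\fs,\fs]].
\end{equation}
\end{enumerate}
\end{theorem}

The main content is the implication from (iv) to (ii). It gives a converse to Theorem \ref{thm:David}, with the optimal target dimension.

\begin{corollary}\label{cor:examples}
\begin{enumerate}[(i)]
\item Symmetric spaces of non-compact type, homogeneous Hadamard manifolds, and connected semisimple Lie groups with finite center and a left-invariant Riemannian metric have Lipschitz dimension equal to their dimension.
\item Let $\Gamma$ be a virtually polycyclic group with a word metric. If $\Gamma$ is quasi-isometric to a triangulable group satisfying \eqref{eq:condition}, then $\dim_L\Gamma$ is the Hirsch length of $\Gamma$. Otherwise $\dim_L\Gamma=\infty$.
\end{enumerate}
\end{corollary}

Next let $X$ be connected, locally compact, homogeneous and self-similar. By \cite[Theorem D and the remarks after it]{CKLNO}, $X$ is isometric to a simply connected nilpotent Lie group $G$ with a left-invariant metric $d$ inducing the manifold topology, and $G$ has an automorphism $\delta$ that multiplies $d$ by some $\lambda>1$. Let $V_1$ be the real subspace of the Lie algebra $\fg$ that corresponds to the generalized eigenspaces of $\delta$ with eigenvalues of modulus $\lambda$.

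\begin{theorem}\label{thm:selfsimilar}
If $V_1$ is central in $\fg$, then $\dim_L X=\dim G$. Otherwise $\dim_L X=\infty$.
\end{theorem}

For a Carnot group, $V_1$ is the first layer, and we recover Theorem \ref{thm:David}. The case $V_1=0$ is that of snowflakes, covered by \cite{David2}. Theorem \ref{thm:selfsimilar} also gives spaces of infinite Lipschitz dimension that contain no non-abelian Carnot group; see Remark \ref{rmk:123}.

The dichotomy in these two theorems fails if both hypotheses are dropped.

\begin{theorem}\label{thm:circle}
For every integer $m\geq2$ there is a rotation-invariant metric on the circle, inducing the usual topology, with Lipschitz dimension $m$.
\end{theorem}

Our upper bounds use two results about general spaces. The first answers \cite[Question 3.3]{David}.

\begin{theorem}\label{thm:union}
If a metric space $Z$ is the union of subsets $X$ and $Y$, then
\[
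\dim_L Z=\max(\dim_L X,\dim_L Y).
\]
More precisely, if $\dim_L Y\le n$, then every Lipschitz light map $X\to\RR^n$ extends to a Lipschitz light map $Z\to\RR^n$.
\end{theorem}

David had proved the bound $\dim_L X+\dim_L Y$ \cite[Proposition 3.2]{David}. Freeman and Gartland \cite{FG} obtained the sharp value for finite unions of quasiconformal trees.

The second result is Theorem \ref{thm:osc}. Given any family of finite sets $F$ with controlled overlap in a graph of bounded degree, it produces one Lipschitz function whose oscillation on every $F$ is at least of order $\log|F|$. This allows us to remove the exponentially distorted directions of a solvable group one at a time, using one real function for each.

Section \ref{sec:notation} fixes notation and states the results that we quote. The two general results are proved in Sections \ref{sec:unions} and \ref{sec:osc}. Theorems \ref{thm:geodesic}, \ref{thm:selfsimilar} and \ref{thm:circle} are proved in Sections \ref{sec:geodesic}, \ref{sec:selfsimilar} and \ref{sec:circle}.

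\section{Notation and background}\label{sec:notation}

\subsection{Mappings}
Products, including $\RR^n$, carry the maximum metric. An \emph{$\epsilon$-net} is a maximal $\epsilon$-separated set. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that does not depend on the points, paths and scales under consideration.

We call $f\colon X\to Y$ \emph{$\kappa$-light} if
\begin{equation}\label{eq:light}
\diam P\le\kappa\,(r+\diam f(P))
\end{equation}
for all $r>0$ and all $r$-paths $P$. A Lipschitz map is Lipschitz light if and only if it is $\kappa$-light for some $\kappa$. To see this, apply Definition \ref{def:LL} with $\max(r,\diam f(P))$ in place of $r$.

We call $f$ \emph{large-scale Lipschitz light} if $d(f(x),f(y))\lesssim d(x,y)+1$ and \eqref{eq:light} holds for some $\kappa$ and all $r\ge1$. This class contains the quasi-isometric embeddings. It is closed under composition and under taking the product with an identity map. If distinct points of $X$ are at distance at least $1$, then every such map is Lipschitz light.

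\subsection{Ultralimits}
Tangents and asymptotic cones of $X$ are ultralimits of pointed spaces $(X,\lambda_jd,x_j)$, with $\lambda_j\to\infty$ and $\lambda_j\to0$ respectively. The next lemma is \cite[Corollary 4.17]{David} without the doubling assumption.

\begin{lemma}\label{lem:ultra}
Every ultralimit $\hat X$ of spaces $(X,\lambda_jd,x_j)$ satisfies $\dim_L\hat X\le\dim_L X$.
\end{lemma}

\begin{proof}
Let $f\colon X\to\RR^n$ be $L$-Lipschitz and $\kappa$-light, and put $\hat f((y_j))=\lim_\omega\lambda_j(f(y_j)-f(x_j))$. This map is $L$-Lipschitz. For each $\epsilon>0$, an $r$-path in $\hat X$ is represented by $(r+\epsilon)$-paths for $\omega$-almost every $j$. Hence \eqref{eq:light} passes to $\hat f$.
\end{proof}

\subsection{Lie groups and homogeneous spaces}\label{subsec:Lie}
Unless we say otherwise, connected Lie groups carry left-invariant Riemannian metrics. Any two such metrics on a group are bi-Lipschitz equivalent.

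A simply connected solvable Lie group $S$ is \emph{triangulable} if $\ad\xi$ has only real eigenvalues for every $\xi$ in its Lie algebra $\fs$. Its \emph{exponential radical} is the connected normal subgroup $R$ whose Lie algebra $\fr$ is the intersection of the lower central series of $\fs$. The group $S/R$ is simply connected and nilpotent. It is abelian exactly when \eqref{eq:condition} holds.

We use the following published results.

\begin{enumerate}[(A)]
\item (Montgomery--Zippin, Berestovskii, Mitchell; see \cite[Section 2]{LD}.) A locally compact homogeneous geodesic space $X$ of finite topological dimension is a quotient $G/K$ of a connected Lie group by a compact subgroup. Its metric is the Carnot--Carath\'eodory metric of a $G$-invariant, normed, bracket-generating distribution. We call $X$ \emph{Finsler} if the distribution is the whole tangent bundle. Otherwise the tangents of $X$ are non-abelian Carnot groups. In either case $X$ is quasi-isometric to $G$, by the \v{S}varc--Milnor lemma.

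\item (\cite[Lemma 6.7]{Cor08}.) Every connected Lie group is quasi-isometric to a triangulable group.

\item (Guivarc'h \cite{Gui}, Osin \cite{Osin}; see also \cite[Section 6]{Cor08}.) The exponential radical of a triangulable group $S$ is strictly exponentially distorted. In particular, if $0\ne\zeta\in\fr$ and $z(t)=\exp(t\zeta)$, then for some $C$ and all $t\in\RR$,
\begin{equation}\label{eq:log}
C^{-1}\log(2+|t|)-C\le d(e,z(t))\le C\log(2+|t|).
\end{equation}

\item (Cornulier \cite[Theorem 1.2]{Cor11}, Pansu \cite{Pansu}.) The asymptotic cones of a triangulable group $S$ are bi-Lipschitz equivalent to those of a semidirect product $R\rtimes(S/R)$. The asymptotic cone of a simply connected nilpotent Lie group is the Carnot group of its associated graded Lie algebra.

\item (Higes--Peng \cite{HP}.) The asymptotic Assouad--Nagata dimension of a connected Lie group $G$ is $\dim(G/K_{\max})$, where $K_{\max}$ is a maximal compact subgroup. This dimension is a quasi-isometry invariant, and it is at most the Nagata dimension. For a simply connected solvable group it equals the dimension of the group.
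\end{enumerate}

\section{Unions}\label{sec:unions}

To extend a Lipschitz light map from $X$, we add to it a Lipschitz light map on $Y$ that has been folded at the scale of the distance to $X$. The following family of folds does this.

\begin{lemma}\label{lem:fold}
There is a function $\Phi\colon\RR\times[0,\infty)\to\RR$ with $0\le\Phi(u,t)\le t$ that is $1$-Lipschitz in $u$ and $2$-Lipschitz in $t$, and such that every $s$-path $U$ in $\RR$ satisfies
\[
\diam\Phi(U,t)\ge\tfrac15\min(\diam U,t)-s .
\]
\end{lemma}

\begin{proof}
For $k\in\ZZ$ let $T_k(u)=\dist(u,2^{k+1}\ZZ)$. Put $\Phi(u,0)=0$ and
\[
\Phi(u,t)=\min\bigl(T_k(u),\,2t-T_k(u)\bigr)\qquad(2^{k-1}\le t\le2^k).
\]
At $t=2^k$, both applicable formulas give $T_k(u)$. The bounds on $\Phi$ and its Lipschitz constants follow.

For $2^{k-1}\le t\le2^k$, the function $\Phi(\cdot,t)$ has slope $\pm1$, with at most four break points in each period $2^{k+1}$. An interval of length at most $t$ therefore splits into at most five pieces on which $\Phi(\cdot,t)$ is an isometry. Hence $\diam\Phi(I,t)\ge\frac15\min(|I|,t)$ for every interval $I$. Apply this to the convex hull of $U$, each point of which is within $s/2$ of $U$.
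\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:union}]
It suffices to prove the second statement, with $X$ and $Y$ non-empty. After scaling, let $f\colon X\to\RR^n$ and $g\colon Y\to\RR^n$ be $1$-Lipschitz and $\kappa$-light, where $\kappa\ge1$. Extend both to $1$-Lipschitz maps on $Z$ by McShane's theorem. Put $\tau(z)=\dist(z,X)$ and $\Lambda=120\kappa$, and define $h\colon Z\to\RR^n$ by
\[
h_i(z)=f_i(z)+\Phi(\Lambda g_i(z),\tau(z)).
\]
Then $h$ is Lipschitz and $0\le h_i-f_i\le\tau$. In particular $h=f$ on $X$.

Let $P$ be an $r$-path in $Z$, and write $D=\diam P$ and $t=\max_P\tau$. Moving each point of $P$ by at most $t+r$, we obtain a $(2t+3r)$-path $P'$ in $X$ with $\diam f(P')\le\diam h(P)+3t+2r$. Since $f$ is $\kappa$-light on $X$,
\begin{equation}\label{eq:near}
D\le 2(t+r)+\diam P'\le7\kappa\,(t+r+\diam h(P)).
\end{equation}

Put $q=\min(D,t/60)$. We claim that
\begin{equation}\label{eq:far}
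q\le\diam h(P)+\Lambda r.
\end{equation}
This is clear if $q\le2\kappa r$, so suppose that $q>2\kappa r$. Start from a point of $P$ at which $\tau=t$, and add adjacent points of $P$ one at a time until the diameter reaches $q$. This gives a subpath $Q$ with $q\le\diam Q\le2q$. On $Q$ we have $0<t-2q\le\tau\le t$, so $Q\subseteq Y$. Therefore
\[
\diam g(Q)\ge q/\kappa-r\ge q/(2\kappa).
\]
For some $i$, the $\Lambda r$-path $\Lambda g_i(Q)$ thus has diameter at least $60q$. Since also $t\ge60q$, Lemma \ref{lem:fold} gives
\[
\diam\Phi(\Lambda g_i(Q),t)\ge12q-\Lambda r.
\]
Replacing $t$ by $\tau(z)$ changes each value of $\Phi$ on $Q$ by at most $4q$. Also $\diam f_i(Q)\le2q$. Hence $\diam h_i(Q)\ge2q-\Lambda r$, which proves \eqref{eq:far}.

If $q=D$, then \eqref{eq:far} is the required inequality $D\lesssim r+\diam h(P)$. If $q=t/60$, the same inequality follows from \eqref{eq:far} and \eqref{eq:near}.
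\end{proof}

As a consequence, small and large scales can be treated separately, with no loss of dimension.

\begin{corollary}\label{cor:glue}
Suppose that there are $\epsilon>0$ and $L\ge1$ such that every ball of radius $10\epsilon$ in $X$ has an $L$-bi-Lipschitz embedding into $\RR^n$. If there is a large-scale Lipschitz light map $F\colon X\to\RR^n$, then $\dim_L X\le n$.
\end{corollary}

\begin{proof}
Let $N$ be an $\epsilon$-net in $X$. Balls of radius $10\epsilon$ contain boundedly many points of $N$, so greedy coloring splits $N$ into finitely many $10\epsilon$-separated sets $N_j$. By Theorem \ref{thm:union}, it suffices to bound the Lipschitz dimension of each set $X_j=\bigcup_{p\in N_j}B(p,\epsilon)$.

Choose $L$-bi-Lipschitz maps $e_p\colon B(p,\epsilon)\to\RR^n$ with $e_p(p)=0$, and define $h=F(p)+e_p$ on $B(p,\epsilon)$ for $p\in N_j$. Then $h-F$ is bounded on $X_j$, and distinct balls are at least $8\epsilon$ apart. So $h$ is Lipschitz. An $r$-path in $X_j$ with $r<\epsilon$ lies in one ball, where $h$ is bi-Lipschitz. For $r\ge\epsilon$, inequality \eqref{eq:light} for $h$ follows from the one for $F$, with a larger constant.
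\end{proof}

\section{Lipschitz functions with large oscillation}\label{sec:osc}

Graphs carry the path metric on their vertices. A walk may repeat vertices and edges, and its length is its number of steps.

\begin{theorem}\label{thm:osc}
Let $V$ be the vertex set of a connected graph with degrees at most $\Delta$, where $\Delta\ge2$. Let $\cF$ be a family of non-empty finite subsets of $V$ such that
\[
\sum_{F\in\cF,\ F\ni v}|F|^{-1/2}\le M\qquad\text{for all }v\in V.
\]
Then there is a $1$-Lipschitz function $f\colon V\to\RR$ with
\[
\diam f(F)\ge c\log|F|-1\qquad\text{for all }F\in\cF,
\]
where $c>0$ depends only on $\Delta$ and $M$.
\end{theorem}

The order $\log|F|$ is optimal, as a ball in a regular tree of degree three shows.

The proof places two balls of radius about $\log|F|$ at points of each $F$. We choose them so sparsely that no walk can leave a ball from its center by travelling mostly inside smaller balls. The balls then carry bump functions whose gradients have disjoint supports, and these can be added with arbitrary signs.

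\subsection{Choosing the centers}
Put
\[
b=12\Delta^8e^{18M},\qquad\rho(F)=\left\lfloor\frac{\log|F|}{2\log b}\right\rfloor,
\]
so that $|F|^{-1/2}\le b^{-\rho(F)}$. We will find $f$ with $\diam f(F)\ge\rho(F)/2$ for all $F$, which suffices.

We may discard the sets with $\rho(F)=0$. We may also assume that $\cF$ is finite, because the $1$-Lipschitz functions vanishing at a given vertex form a compact set under pointwise convergence. List each member of $\cF$ twice, as
\[
F_1=F_2,\quad F_3=F_4,\quad\dots,\quad F_{2N-1}=F_{2N},
\]
in such a way that $\rho_i=\rho(F_i)$ is non-decreasing. For a set $B$ of at least two indices, let
\[
w(B)=\sum_{i\in B,\ i\ne\max B}\rho_i .
\]

\begin{lemma}\label{lem:sparse}
There are points $x_i\in F_i$ such that, for every $B$ with $|B|\ge2$, every walk that visits all $x_i$ with $i\in B$ has length greater than $4w(B)$.
\end{lemma}

\begin{proof}
We use the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} in the following form. Suppose that finitely many events $E$ each depend on a specified set of variables from an independent family. Suppose that there are numbers $y(E)\in[0,1)$ with
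\[
\mathbb{P}(E)\le y(E)\prod_{E'}(1-y(E')),
\]
the product being over the other events that share a variable with $E$. Then with positive probability none of the events occurs.

Choose the $x_i\in F_i$ independently and uniformly. For each $B$ with $|B|\ge2$, and each choice of points $v_i\in F_i$ ($i\in B$) lying on a walk of length at most $4w(B)$, let $E$ be the event that $x_i=v_i$ for all $i\in B$. Put
\[
y(E)=2^{|B|}\,\mathbb{P}(E)=2^{|B|}\prod_{i\in B}|F_i|^{-1}.
\]
We claim that, for each index $j$,
\begin{equation}\label{eq:LLL}
\sum_{E\text{ involving }j}y(E)\le\tfrac12 .
\end{equation}
Given this, the product of $1-y(E')$ over the events involving any one index is at least $\frac12$. The product in the local lemma is then at least $2^{-|B|}$, and the lemma applies.

To prove \eqref{eq:LLL}, sort the events involving $j$ by the point $v_j$ and by the integer $s=\sum_{i\in B\setminus\{j\}}\rho_i$. We have $s\ge w(B)$ and $s\ge|B|-1\ge1$. Hence
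\[
y(E)\le|F_j|^{-1}\,(4/b)^s\prod_{i\in B\setminus\{j\}}|F_i|^{-1/2}.
\]
All the $v_i$ lie on a walk of length exactly $8s$ that starts at $v_j$. To see this, go to one end of the given walk, traverse it, and add further steps if necessary.

There are at most $\Delta^{8s}$ such walks. Fix one, and let $T$ be its set of vertices, so that $|T|\le9s$. The sum of $\prod_{i\in B\setminus\{j\}}|F_i|^{-1/2}$ over all $B$ and all choices of $v_i\in F_i\cap T$, $i\in B\setminus\{j\}$, is at most
\[
\prod_{i=1}^{2N}\bigl(1+|F_i\cap T|\,|F_i|^{-1/2}\bigr)\le e^{2M|T|}\le e^{18Ms}.
\]
Summing over the $|F_j|$ choices of $v_j$ and over $s$, we bound the left side of \eqref{eq:LLL} by
\[
\sum_{s\ge1}\bigl(4\Delta^8e^{18M}/b\bigr)^s=\sum_{s\ge1}3^{-s}=\tfrac12.\qedhere
\]
\end{proof}

\subsection{Construction of the function}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Take the points of Lemma \ref{lem:sparse}. Sets $B$ with two elements give
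\begin{equation}\label{eq:sep}
d(x_i,x_j)>4\rho_i\qquad(i<j).
\end{equation}
Let $D_i=\{v:d(v,x_i)\le\rho_i\}$ and $O_i=\{v:d(v,x_i)\ge\rho_i\}$. The set $O_i$ is non-empty, since by \eqref{eq:sep} it contains the other point chosen from the same member of $\cF$.

If an edge has both ends in some $D_i$, \emph{assign} it to the least such $i$. Let $\phi_i(v)$ be the least number of steps along edges assigned to $i$ in a walk from $v$ to $O_i$. Then $\phi_i$ vanishes on $O_i$. It changes by at most $1$ across an edge assigned to $i$, and it does not change across any other edge. Therefore
\[
f=\sum_{k=1}^N\sigma_k\,\phi_{2k-1}
\]
is $1$-Lipschitz for every choice of signs $\sigma_k\in\{-1,1\}$.

We claim that
\begin{equation}\label{eq:height}
\phi_j(x_j)\ge\rho_j/2\qquad\text{for all }j.
\end{equation}
Let $\gamma$ be a walk from $x_j$ to $O_j$, stopped at its first visit to $O_j$, and suppose that $m$ of its steps use edges assigned to $j$. Since $\gamma$ stays in $D_j$, each of its other edges is assigned to some $i<j$.

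We form a new walk $\gamma'$ with the same endpoints. Follow $\gamma$ as long as its edges are assigned to $j$. When the next edge is assigned to some $i<j$, go instead by a shortest route to $x_i$, and from there by a shortest route to the last vertex of $\gamma$ in $D_i$. Then resume following $\gamma$ from that last visit to $D_i$. Such a detour has length at most $2\rho_i$, and it advances at least one step along $\gamma$. After it, no edge of $\gamma$ is assigned to $i$.

Let $B'$ be the set of indices for which a detour was made, and let $\ell$ be the length of $\gamma'$. Then
\[
\rho_j\le\ell\le m+2\sum_{i\in B'}\rho_i .
\]
If $B'$ is non-empty, Lemma \ref{lem:sparse} applied to $B'\cup\{j\}$ gives $\sum_{i\in B'}\rho_i<\ell/4$. In all cases $m\ge\ell/2\ge\rho_j/2$, which proves \eqref{eq:height}.

By \eqref{eq:sep}, $\phi_i(x_j)=0$ whenever $i<j$. Hence
\[
f(x_{2k-1})-f(x_{2k})=\sigma_k\,\phi_{2k-1}(x_{2k-1})+A_k,
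\]
where $A_k$ depends only on $\sigma_{k+1},\dots,\sigma_N$. Choose the signs in the order $\sigma_N,\dots,\sigma_1$, so that $\sigma_kA_k\ge0$. By \eqref{eq:height}, $\diam f(F_{2k-1})\ge\rho_{2k-1}/2$ for every $k$.
\end{proof}

\section{Homogeneous geodesic spaces}\label{sec:geodesic}

\subsection{Removing the exponential radical}

\begin{proposition}\label{prop:step}
Let $G$ be a connected Lie group, and let $Z=\{z(t):t\in\RR\}$ be a closed normal one-parameter subgroup satisfying \eqref{eq:log}. Let $p\colon G\to G/Z$ be the projection. Then there is a Lipschitz function $f\colon G\to\RR$ such that $(p,f)\colon G\to G/Z\times\RR$ is large-scale Lipschitz light.
\end{proposition}

\begin{proof}
Give $G/Z$ the quotient Riemannian metric, so that $d(p(g),p(h))=\dist(g,hZ)$. After rescaling the parameter, we may assume that $d(e,z(t))\ge1$ for $|t|\ge1$. Choose points $g_i$ whose images form a $1$-net in $G/Z$, and let
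\[
V=\{g_iz(j): i\text{ arbitrary},\ j\in\ZZ\}.
\]
This set is $1$-separated, and it is $C_0$-dense in $G$ for some $C_0$. Join two points of $V$ by an edge if they are at distance at most $3C_0$. Since $G$ is proper, homogeneous and geodesic, the resulting graph is connected and has bounded degree, and its path metric is bi-Lipschitz equivalent to $d|_V$.

Let $\cF$ consist of the sets
\[
\{g_iz(j):2^kl\le j<2^k(l+1)\},\qquad k\ge0,\quad l\in\ZZ .
\]
Each vertex lies in exactly one such set of each size $2^k$, so Theorem \ref{thm:osc} applies with $M=4$. Extend the resulting function to a Lipschitz function $f$ on $G$. An interval $J\subseteq\RR$ of length at least $2$ contains a dyadic block of at least $|J|/4$ integers. Therefore, for all $i$ and all bounded intervals $J$,
\begin{equation}\label{eq:fiber}
\log(2+|J|)\lesssim1+\diam f(g_iz(J)).
\end{equation}

Now let $P=(x_1,\dots,x_m)$ be an $r$-path in $G$ with $r\ge1$, and put $\rho=r+\diam p(P)$. Choose $i$ with $d(p(g_i),p(x_1))<1$. Each $x_a$ is then within $\rho$ of a point $y_a=g_iz(t_a)$. Since $d(y_a,y_{a+1})\le3\rho$, the lower bound in \eqref{eq:log} gives
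\[
\log(2+|t_{a+1}-t_a|)\lesssim\rho .
\]
Let $J=[\min_at_a,\max_at_a]$. Every $t\in J$ lies between $t_a$ and $t_{a+1}$ for some $a$. By the upper bound in \eqref{eq:log}, it follows that $\dist(g_iz(t),P)\lesssim\rho$. Hence
\[
\diam f(g_iz(J))\lesssim\rho+\diam f(P).
\]
Combining this with \eqref{eq:log} and \eqref{eq:fiber}, we obtain
\[
\diam P\le2\rho+C\log(2+|J|)\lesssim r+\diam p(P)+\diam f(P).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:radical}
Let $S$ be a triangulable group with exponential radical $R$. Then there is a large-scale Lipschitz light map
\[
S\to S/R\times\RR^{\dim R}.
\]
\end{theorem}

\begin{proof}
We use induction on $\dim R$. The case $\dim R=0$ is trivial. Otherwise $\fs$ is a solvable algebra acting on $\fr\neq0$ with real eigenvalues, so by Lie's theorem $\fr$ contains a one-dimensional ideal of $\fs$. The corresponding subgroup $Z$ is closed and normal, and it satisfies \eqref{eq:log} by (C). The group $S/Z$ is triangulable, with exponential radical $R/Z$. Compose the map $S\to S/Z\times\RR$ of Proposition \ref{prop:step} with the product of the identity of $\RR$ and the map given by the inductive hypothesis for $S/Z$.
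\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:geodesic}]
Write $X=G/K$ as in (A). By (B), there is a triangulable group quasi-isometric to $X$.

Clearly (ii) implies (i). By Lemma \ref{lem:ultra} and Theorem \ref{thm:David}, (i) implies (iii).

Assume (iii). Then $X$ is Finsler, by (A). Let $S$ be any triangulable group quasi-isometric to $X$. The group $S/R$ is a Lipschitz retract of the semidirect product in (D), so it is bi-Lipschitz embedded there. Hence the asymptotic cones of $X$ contain bi-Lipschitz copies of the Carnot group associated with $S/R$. This Carnot group must be abelian, and so $S/R$ is abelian. Thus (iv) holds for every $S$.

Finally, assume (iv) for some $S$. The subgroup $K$ lies in a maximal compact subgroup $K_{\max}$ of $G$, so (E) gives
\[
\dim S=\dim(G/K_{\max})\le n.
\]
By \eqref{eq:condition}, $S/R$ is a Euclidean space. Theorem \ref{thm:radical} therefore gives a large-scale Lipschitz light map $S\to\RR^{\dim S}$, and hence one from $X$ to $\RR^n$. Since $X$ is a homogeneous Finsler manifold, its balls of a fixed small radius embed in $\RR^n$ with a uniform bi-Lipschitz constant. Corollary \ref{cor:glue} gives $\dim_L X\le n$. As $\dim_L X\ge\dim_T X=n$, this proves (ii).
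\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
A connected semisimple group with finite center, and its symmetric space, are quasi-isometric to the triangulable group $AN$ of an Iwasawa decomposition. Its Lie algebra $\fs=\mathfrak a\oplus\mathfrak n$ satisfies $[\fs,\fs]=\mathfrak n=[\mathfrak a,\mathfrak n]$, so \eqref{eq:condition} holds.

The tangents and asymptotic cones of a Hadamard manifold are complete CAT(0) spaces. By \cite{Pauls}, no non-abelian simply connected nilpotent Lie group embeds quasi-isometrically in such a space. So condition (iii) of Theorem \ref{thm:geodesic} holds. This proves (i).

Let $\Gamma$ be virtually polycyclic, of Hirsch length $h$. A subgroup of finite index is a cocompact lattice in a simply connected solvable Lie group of dimension $h$ \cite[Theorem 4.28]{Rag}. By (B) and (E), $\Gamma$ is quasi-isometric to a triangulable group $S$, every such $S$ has dimension $h$, and $\dim_L\Gamma\ge\dim_N\Gamma\ge h$. If $S$ satisfies \eqref{eq:condition}, Theorem \ref{thm:radical} gives a large-scale Lipschitz light map $\Gamma\to\RR^h$. It is Lipschitz light because distances in $\Gamma$ are integers. If $S$ does not satisfy \eqref{eq:condition}, then the asymptotic cones of $\Gamma$ contain a non-abelian Carnot group, as above, and $\dim_L\Gamma=\infty$.
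\end{proof}

\begin{remark}
Finite Lipschitz dimension does not pass to subgroups with their intrinsic metrics. Extend the Heisenberg algebra $[\xi,\eta]=\zeta$ by an element $\alpha$ with $[\alpha,\xi]=\xi$, $[\alpha,\eta]=-\eta$ and $[\alpha,\zeta]=0$. The resulting algebra satisfies \eqref{eq:condition}. The corresponding central extension of $\mathrm{Sol}$ thus has Lipschitz dimension $4$, although it contains the Heisenberg group.
\end{remark}

\section{Self-similar spaces}\label{sec:selfsimilar}

Let $G$, $d$, $\delta$, $\lambda$ and $V_1$ be as in Theorem \ref{thm:selfsimilar}. We identify $G$ with $\fg$ by the exponential map. Then $\delta$ is linear, and Lebesgue measure is a left- and right-invariant Haar measure. Write $N(x)=d(e,x)$. By self-similarity, $d$ is proper and Haar measure is doubling.

\subsection{The dilation}
The facts in this subsection are known \cite{LDNG}; we include the short argument.

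Fix a Euclidean norm on $\fg$. If $0<|x|\le1$ and $m=\lceil1/|x|\rceil$, then $1\le|mx|\le2$, and so $1\lesssim N(mx)\le mN(x)$. Thus $|x|\lesssim N(x)$ for $|x|\le1$. Applying this to $\delta^{-k}x$ shows that the positive powers of $\lambda\delta^{-1}$ are bounded.

It follows that $\fg=V_1\oplus W$, where $W$ corresponds to the eigenvalues of modulus greater than $\lambda$. It also follows that $\lambda^{-1}\delta$ is orthogonal on $V_1$ for a suitable Euclidean norm, which we use from now on. Eigenvalues multiply under the bracket, so $[\fg,\fg]\subseteq W$.

There is $p>1$ such that $\|\delta^{-k}|_W\|\lesssim\lambda^{-pk}$ for $k\ge0$. Write $x_W$ for the component of $x$ in $W$. Moving a point into the compact set $\{\lambda^{-1}\le N\le1\}$ by a power of $\delta$, we obtain
\begin{equation}\label{eq:VW}
|v|\lesssim N(v)\lesssim|v|\quad(v\in V_1),\qquad|x_W|\lesssim N(x)^p\quad(N(x)\le1).
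\end{equation}

\subsection{The central case}
Here we use a lacunary series, following Assouad \cite{Assouad} and David \cite{David2}.

\begin{proposition}\label{prop:central}
If $V_1$ is central, then $\dim_L(G,d)=\dim G$.
\end{proposition}

\begin{proof}
The group $G$ is the direct product of $V_1$ and $H=\exp W$. The metric $d$ and the product of the Euclidean metric with $d|_H$ are both left-invariant and continuous, and $\delta$ multiplies both by $\lambda$. They are therefore bi-Lipschitz equivalent. Lipschitz dimension is subadditive on products \cite[Proposition 3.1]{David}, and it is at least the topological dimension here. So it suffices to show that $\dim_L(H,d)\le m$, where $m=\dim H\geq1$.

Let $d_1$ be the minimum of $1$ and a left-invariant Riemannian metric on $H$. By Corollary \ref{cor:glue}, with $F$ constant, there is a Lipschitz light map $u\colon(H,d_1)\to\RR^m$. We may assume that $u(e)=0$. By \eqref{eq:VW},
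\begin{equation}\label{eq:holder}
|u(x)-u(y)|\lesssim d_1(x,y)\lesssim\min(1,d(x,y)^p).
\end{equation}
Also, $d(x,y)\ge\frac14$ implies $d_1(x,y)\gtrsim1$, since both metrics are left-invariant and induce the same topology. By \eqref{eq:light} for $u$, there are therefore $\eta,r_0\in(0,\frac14)$ such that every $r_0$-path $Q$ in $(H,d)$ of diameter at least $\frac14$ satisfies $\diam u(Q)\ge\eta$.

For a large integer $j$, put $A=\lambda^j$ and
\[
f(x)=\sum_{k\in\ZZ}A^{-k}\,u(\delta^{jk}x).
\]
By \eqref{eq:holder}, the $k$th terms at $x$ and $y$ differ by at most a constant times $A^{-k}\min(1,(A^kd(x,y))^p)$. Hence the series converges and $f$ is Lipschitz. Moreover, $f(\delta^jx)=Af(x)$. When $d(x,y)\le1$, the terms with $k\ne0$ contribute at most
\[
C\sum_{k\ge1}\bigl(A^{-k}+A^{-k(p-1)}\bigr)
\]
to $|f(x)-f(y)|$, with $C$ independent of $j$. Fix $j$ so that this is at most $\eta/2$.

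Let $P$ be an $r$-path of diameter $D>0$. To check \eqref{eq:light}, we may apply a power of $\delta^j$ and assume that $1\le D<A$. If $r>r_0$, then $D\le Ar/r_0$. If $r\le r_0$, then $P$ has an initial subpath with diameter in $[\frac14,1]$, and so $\diam f(P)\ge\eta/2\ge\eta D/(2A)$. Thus $f$ is Lipschitz light.
\end{proof}

\subsection{The non-central case}
As in the proof of Theorem \ref{thm:David}, we blow up a hypothetical Lipschitz light map. In place of Pansu's differentiation theorem, we differentiate in one direction and use the conjugation argument of Mautner \cite{Mautner}.

\begin{proposition}\label{prop:noncentral}
If $V_1$ is not central, then $\dim_L(G,d)=\infty$.
\end{proposition}

\begin{proof}
Let $v\in V_1$ be non-central, and suppose that $f\colon G\to\RR^n$ is $L$-Lipschitz and $\kappa$-light. By \eqref{eq:VW}, the curves $t\mapsto g\exp(tv)$ are uniformly Lipschitz. Let $a(g)$ be the derivative of $f(g\exp tv)$ at $t=0$ where it exists, and $0$ elsewhere. Then $a$ is a bounded Borel function, and
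\[
f(g\exp tv)-f(g)=\int_0^ta(g\exp sv)\,ds\qquad(g\in G,\ t\in\RR).
\]
After translating, we may assume that $e$ is a Lebesgue point of $a$ for the balls of $d$, with value $a_0$, and that $f(e)=0$. Then $a\circ\delta^{-k}\to a_0$ in $L^1_{\mathrm{loc}}$ as $k\to\infty$.

Put $f_k=\lambda^kf\circ\delta^{-k}$ and $v_k=\lambda^{-k}\delta^kv$. The maps $f_k$ are $L$-Lipschitz and $\kappa$-light, and
\begin{equation}\label{eq:blowup}
f_k(g\exp tv_k)-f_k(g)-ta_0=\int_0^t\bigl(a\circ\delta^{-k}-a_0\bigr)(g\exp sv_k)\,ds.
\end{equation}
Since $\lambda^{-1}\delta$ is orthogonal on $V_1$, we have $v_k\to v$ along a subsequence. Along a further subsequence, $f_k$ converges locally uniformly to an $L$-Lipschitz, $\kappa$-light map $\hat f$ with $\hat f(e)=0$. By Fubini's theorem and right invariance of the measure, the right side of \eqref{eq:blowup} tends to $0$ in $L^1_{\mathrm{loc}}$ as a function of $g$. Hence
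\begin{equation}\label{eq:affine}
\hat f(g\exp tv)=\hat f(g)+ta_0\qquad(g\in G,\ t\in\RR).
\end{equation}

The operator $\ad v$ is nilpotent and non-zero. So there is $w\in\fg$ such that $\zeta=[v,w]\ne0$ and $[v,\zeta]=0$. For $s\in\RR$ and $t>0$,
\[
\exp(tv)\exp(sw/t)\exp(-tv)=\exp(sw/t+s\zeta).
\]
Using \eqref{eq:affine} twice, we find that
\[
\bigl|\hat f(\exp(sw/t+s\zeta))\bigr|=\bigl|\hat f(\exp(tv)\exp(sw/t))-\hat f(\exp tv)\bigr|\le L\,N(sw/t).
\]
Letting $t\to\infty$ shows that $\hat f$ vanishes on the non-constant curve $s\mapsto\exp(s\zeta)$. This contradicts \eqref{eq:light}.
\end{proof}

Propositions \ref{prop:central} and \ref{prop:noncentral} prove Theorem \ref{thm:selfsimilar}.

\begin{remark}\label{rmk:123}
Let $\delta$ act on the Heisenberg algebra $[\xi,\eta]=\zeta$ by multiplying $\xi,\eta,\zeta$ by $2,4,8$. There is a left-invariant metric $d$ that $\delta$ multiplies by $2$; see \cite{LDNG}. Here $V_1=\RR\xi$ is not central, so the Lipschitz dimension is infinite.

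By \eqref{eq:VW}, every Lipschitz curve in this space is almost everywhere tangent to the left translates of $V_1$, and so it lies in a coset of the line $\exp V_1$. The space therefore contains no bi-Lipschitz copy of a non-abelian Carnot group. The same holds for its tangents and asymptotic cones, which are rescaled copies of it. Thus condition (iii) of Theorem \ref{thm:geodesic} does not characterize finiteness without the geodesic hypothesis.
\end{remark}

\section{Invariant metrics on the circle}\label{sec:circle}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Write $\|t\|=\dist(t,\ZZ)$. For $i\ge1$ put
\[
a_i=100^{-i^2},\qquad b_i=100\,a_{i+m},\qquad N_i=a_i/b_i .
\]
Each $N_i$ is an integer, and $N_i\geq100$. Let $\omega_1=1$, $\omega_{i+1}=N_i\omega_i$ and $s_i=a_i\omega_i$. Since $m\ge2$, we have $s_{i+1}/s_i=a_{i+1}/b_i\ge100$. On $\RR/\ZZ$ define
\[
\ell_i(t)=a_i\|\omega_it\|,\qquad d(t,t')=\max_i\ell_i(t-t').
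\]
This is a continuous rotation-invariant metric, so it induces the usual topology.

\emph{Upper bound.} Given $\rho>0$, let $I$ be the least index with $b_I\le2\rho$. We claim that
\begin{equation}\label{eq:window}
d(t,0)\le\rho\quad\Longrightarrow\quad\sum_{i<I}\ell_i(t)+\sum_{i\ge I+m}\ell_i(t)\le\rho/10 .
\end{equation}
Represent $t$ by a number with $|t|\le\frac12$. If $i<I$ and $|t|\le1/(2\omega_i)$, then $s_i|t|=\ell_i(t)<b_i/2$, so $|t|<1/(2\omega_{i+1})$. By induction, $\ell_i(t)=s_i|t|$ for all $i\le I$. The first sum is thus at most $\rho/99$. The second is at most $a_{I+m}=b_I/100\le\rho/50$. This proves \eqref{eq:window}.

Let $e_0,\dots,e_{m-1}$ be the standard basis of $\RR^m$, and put
\[
f(t)=\sum_i\ell_i(t)\,e_{i\bmod m}.
\]
Since $|\ell_i(t)-\ell_i(t')|\le\ell_i(t-t')$, applying \eqref{eq:window} with $\rho=d(t,t')$ shows that $f$ is Lipschitz.

Let $P$ be an $r$-path of diameter $\rho>0$. Then $\ell_i(t-t')=\rho$ for some $t,t'\in P$ and some $i$, and $I\le i<I+m$ by \eqref{eq:window}. Join consecutive points of $\omega_iP\subseteq\RR/\ZZ$ by shortest arcs. These arcs have length at most $r/a_i$, and their union contains an arc of length $\rho/a_i\le\frac12$. On that arc $\|\cdot\|$ oscillates by at least half its length. Hence $\diam\ell_i(P)\ge\rho/2-r$.

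No other index in $[I,I+m)$ contributes to the same coordinate of $f$. So \eqref{eq:window} gives $\diam f(P)\ge\rho/2-r-\rho/10$, and $f$ is Lipschitz light.

\emph{Lower bound.} Fix $i$ and put $\sigma_i=a_{i+m-1}$. For $x=(x_0,\dots,x_{m-1})\in[0,\frac14]^m$ define
\[
t_i(x)=\sum_{l=0}^{m-1}\frac{\lfloor\sigma_ix_l/b_{i+l}\rfloor}{\omega_{i+l+1}} .
\]
A difference $t=t_i(x)-t_i(x')$ has the form $\sum_lk_l/\omega_{i+l+1}$, with integers $|k_l|\le N_{i+l}/4$. We evaluate $\ell_j(t)$ in three ranges.
\begin{itemize}
\item If $j\ge i+m$, then $\omega_jt$ is an integer, so $\ell_j(t)=0$.
\item If $j<i$, then $\ell_j(t)\le s_i|t|=\ell_i(t)$, because $|t|\le1/(2\omega_i)$.
\item If $j=i+l$ with $0\le l<m$, then $\omega_jt$ is within $1/N_j$ of $k_l/N_j$ modulo $\ZZ$. Hence $\ell_j(t)$ is within $2b_j\le2b_i$ of $\sigma_i|x_l-x_l'|$.
\end{itemize}
Since $b_i/\sigma_i\to0$, an ultralimit of the spaces $(\RR/\ZZ,d/\sigma_i,0)$ contains an isometric copy of $[0,\frac14]^m$. By Lemma \ref{lem:ultra}, the Lipschitz dimension is at least $m$.
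\end{proof}

Our results do not determine the Lipschitz dimension of a general homogeneous space that is neither geodesic nor self-similar. Theorem \ref{thm:circle} rules out a dichotomy in terms of topological dimension, but it leaves the following possibility open.

\begin{question}
If $X$ is connected, locally compact and homogeneous, must $\dim_L X$ be either $\dim_N X$ or $\infty$?
\end{question}

\end{document}
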